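\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\renewcommand{\r}{\rho}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rd}{\rightthreetimes}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wy}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\PO}{\mathrm{P}\Omega_8^+}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

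\title{Minimal extensions of finite simple Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all nonassociative minimal extensions with abelian kernel of the finite simple Moufang loops. The list conjectured by Grishkov and Zavarnitsine is shown to be incomplete. It lacks exactly one loop for each prime power $q>2$, namely a nonsplit extension of the Paige loop $M(q)$ that comes from the Cayley algebra over a Galois ring.

{\sc Keywords:} Moufang loops, groups with triality, minimal extension, Cayley algebra

{\sc MSC2020:} 20N05, 20J06, 20G40, 17D05
\end{abstract}
\maketitle

\section{Introduction}

An extension of Moufang loops
\begin{equation}\label{es}
1\to U\to E\to M\to 1
\end{equation}
whose kernel $U$ is an abelian group is {\em minimal} if $U$ is a minimal normal subloop of $E$. It is {\em nontrivial} if $E$ is neither a group nor the direct product $U\times M$. Grishkov and Zavarnitsine \cite{gz_mult} used their multiplication formulas to construct nontrivial split minimal extensions of the groups $\PSL_2(q)$ and of the Paige loops $M(q)$. They conjectured \cite[Conjecture 1]{gz_mult} that these loops and the double covers of $M(q)$ exhaust the nontrivial minimal extensions of the finite simple noncyclic Moufang loops.

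We solve the classification problem behind this conjecture, with no restriction on $q$ or on the kernel, which is not assumed to be finite. The answer is Theorem \ref{main}. The conjecture is true for simple groups and for $M(2)$, and it correctly lists the split and the central extensions. It fails for every $M(q)$ with $q>2$. Each of these loops has exactly one further nontrivial minimal extension, obtained from the Cayley algebra over the ring of Witt vectors of length two over $\FF_q$. Loops of Zorn matrices over commutative rings, in particular over $\ZZ/4\ZZ$, were studied by Wells \cite{wel}, and nonsplit extensions defined by Witt vectors are familiar for Chevalley groups, see \cite{vas}. Most of our work goes into showing that nothing else occurs.

We first replace (\ref{es}) with an extension of a group with triality by an irreducible module. For a simple group $M$, this leads to the tensor cubes considered in \cite{gz_mult}. For $M=M(q)$, we show that the only nontrivial module that can occur is the adjoint module of $\PO(q)$. The second cohomology of this module is known to be one-dimensional in defining characteristic $p>3$ \cite[Theorem 1.2.5]{uga}. We need all characteristics, and so we give a direct argument. It uses root subgroups if $q\ge4$ and reflections if $q\le 3$. The classification of finite simple groups enters through the results quoted in the next section.

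\section{Preliminaries}

Maps act on the right, and $[x,y]=x^{-1}y^{-1}xy$. We refer to \cite{bru} for Moufang loops and recall that any two elements of such a loop generate a group.

Let $S=\la\r,\s\mid \r^3=\s^2=(\r\s)^2=1\ra$. A group $G$ with an action of $S$ {\em has triality} if $mm^\r m^{\r^2}=1$ for all $m$ in the set $\M(G)=\{g^{-1}g^\s\mid g\in G\}$. This set is then a Moufang loop under $m.n=m^{-\r}nm^{-\r^2}$. We write $GS$ for the semidirect product.

\begin{lem}\label{basic} Let $G$ be a group with triality.
\begin{enumerate}
\item[$(i)$] $G$ acts transitively on $\M(G)$ by $n\mapsto g^{-1}ng^\s$. For $m\in\M(G)$, the elements $m,m^\r,m^{\r^2}$ commute, and the last two act as the left and right multiplications by $m$.
\item[$(ii)$] $\M(K)=K\cap\M(G)$ for every $S$-subgroup $K$. If $K$ is normal then $\M(G/K)=\M(G)/\M(K)$.
\item[$(iii)$] If $H$ is a subloop of $\M(G)$ then $\M(\la H^S\ra)=H$. Also, $[G,S]=\la\M(G)^S\ra$.
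\item[$(iv)$] Every Moufang loop $L$ equals $\M(\D(L))$ for a group with triality $\D(L)=[\D(L),S]$ that has the following property. If $G=[G,S]$ then every epimorphism $L\to\M(G)$ extends to an $S$-epimorphism $\D(L)\to G$.
\end{enumerate}
\end{lem}
\begin{proof} See \cite[Lemmas 1--3]{gz_mult} for $(i)$ and \cite{dor,gz_tri,hal} for $(iv)$. Items $(ii)$ and $(iii)$ follow from $(i)$, because $\M(K)$ is the $K$-orbit of $1$.
\end{proof}

Suppose that $G=[G,S]$. A normal $S$-subgroup $K$ with $\M(K)=1$ is centralized by $S$, and hence by $[G,S]=G$. Let $Z_S(G)$ be the largest such subgroup. By $(iv)$, the $S$-group $G/Z_S(G)$ depends only on the loop $\M(G)$.

For a group $H$, the {\em wreathlike} group $H^3=H\times H\times H$ has triality and $\M(H^3)\cong H$. Here $S$ permutes the factors and $\s$ fixes the third one. Let $F$ be a field, $H\le \SL_2(F)$, and $V=F^{\oplus2}$. By \cite[Theorem 12]{gz_mult}, the group $H^3\rd(V\#V\#V)$, where $\#$ is the outer tensor product, has triality. Its loop $H\rd V$ consists of pairs with multiplication
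\begin{equation}\label{gv}
(g,u)(h,w)=(gh,\ ugh^{-2}g^{-1}+w[h^{-1},g^{-1}]).
\end{equation}
The quotient of this loop by the scalars in $H$ is denoted by $\ov H\rd V$.

For a commutative ring $R$, let $\OO(R)$ be the split Cayley algebra of Zorn matrices over $R$. It has norm $Q$ and bilinear form $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $\SL(\OO(R))$ be the Moufang loop of its elements of norm $1$, and put
$$
M(R)=\SL(\OO(R))/\{\lambda\in R\mid\lambda^2=1\},\qquad M(q)=M(\FF_q).
$$
For $Q(x)=1$, let $r_x$ be the reflection $v\mapsto v-B(v,x)x$.

The group $G=\PO(q)$ has triality with respect to its group $S$ of graph automorphisms, and $\M(G)=M(q)$, see \cite{dor,lie,gz_max}. Here $G\la\s\ra$ is the quotient by $\{\pm1\}$ of the group generated by all $r_x$, and $\s$ is the image of $r_1$. The element $\pm x$ of $M(q)$ is the image of $r_xr_1$, and the action in Lemma \ref{basic}$(i)$ is the natural one.

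The integral Cayley numbers \cite{cox} form a lattice $\Lambda$ of type $E_8$ whose roots are the $240$ units. Reduction modulo $2$ identifies $M(2)$ with the loop of roots modulo $\pm1$. It identifies $\PO(2)\la\s\ra$ with $\Wy(E_8)/\{\pm1\}$, where $\Wy$ stands for the Weyl group. Reduction modulo an odd prime $p$ embeds $M(2)$ in $M(p)$.

We also use the following results.
\begin{enumerate}
\item[$\bullet$] A finite simple Moufang loop is a group or one of the loops $M(q)$ \cite{lie}.
\item[$\bullet$] Every finite simple group is generated by two elements \cite{ag}.
\item[$\bullet$] The Schur multiplier of $\PO(q)$ is trivial for even $q>2$. For all other $q$, it is a four-group on which $\r$ acts nontrivially \cite[Chapter 6]{gls}.
\item[$\bullet$] A nontrivial finite perfect subgroup of $\SL_2(\ov\FF_p)$ is conjugate in $\GL_2(\ov\FF_p)$ either to $\SL_2(q)$, where $q\ge 4$ is a power of $p$, or to a fixed subgroup $\SL_2(5)$ of $\SL_2(\FF_p(\sqrt5))$, where $p\ne2,5$. The fields $\FF_q$ and $\FF_p(\sqrt5)$ are generated by the traces of these groups (Dickson, see \cite[Chapter 3, \S6]{suz}).
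\end{enumerate}

\section{Auxiliary results}

For finite loops, a passage to minimal normal $S$-subgroups like the following one is used in \cite{gz_syl}.

\begin{lem}\label{red} Let $(\ref{es})$ be minimal with $M$ finite. There are a finite group with triality $A=[A,S]$, a prime $p$, and an elementary abelian $p$-subgroup $W$ of $A$ that is minimal normal in $AS$, such that $\M(A)=E$ and $\M(W)=U$. If a proper subloop $H$ of $E$ maps onto $M$ then $\la H^S\ra$ is a complement to $W$ in $A$.
\end{lem}
\begin{proof} Put $A=\D(E)/Z_S(\D(E))$ and let $W$ be the normal closure of $U$ in $AS$. Since $W$ lies in the image of the kernel of $\D(E)\to\D(M)$, we have $\M(W)=U$. If $1\ne K\le W$ is normal in $AS$ then $\M(K)\ne1$. Hence $\M(K)=U$ and $K=W$. The group $AS/W$ is generated by the conjugates of $\s$, and there are at most $3|M|$ of them. So it is finite by Dietzmann's lemma.

The subgroup $W_1=\la U^S\ra=[W,S]$ is normal in $W$ and satisfies $[W_1,S]=W_1$. It has the same loop as the abelian group $[U^3,S]$. Therefore $W_1/Z_S(W_1)$ is abelian and $W_1$ is nilpotent. Now $W$ is a product of finitely many conjugates of $W_1$, so it is nilpotent by Fitting's theorem. By minimality, $W$ is abelian. Being a simple module for a finite group, it is finite and elementary abelian.

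Finally, $\la H^S\ra W=A$, and so $\la H^S\ra\cap W$ is normal in $AS$. This intersection is not $W$, since $\M(\la H^S\ra)=H\ne E$.
\end{proof}

We keep the notation $A,W,p$ and put $G=A/W$, $k=\ov\FF_p$. Thus $G=[G,S]$, $\M(G)=M$, and $W$ is an irreducible $\FF_p[GS]$-module.

\begin{lem}\label{top} Let $G=[G,S]$ be a group with triality and let $M=\M(G)$ be finite, simple and noncyclic. If $M=M(q)$ then $G\cong\PO(q)$ as an $S$-group. If $M$ is a group with universal cover $\wt M$ then $G$ is a quotient of $\wt M^3$ by a central $S$-subgroup.
\end{lem}
\begin{proof} The group $G/Z_S(G)$ is $\PO(q)$ or $M^3$, respectively. Hence $S$ centralizes $G/G'$, and so $G$ is perfect. The map from the universal cover of $G/Z_S(G)$ to $G$ is unique and therefore commutes with $S$. It remains to note that $S$ centralizes no nontrivial quotient of the multiplier of $\PO(q)$.
\end{proof}

The triality identity for an $S$-module says that the module is annihilated by
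\begin{equation}\label{tri}
(1-\s)(1+\r+\r^2)=\sum_{s\in S}\sgn(s)s.
\end{equation}

\begin{lem}\label{orb} Let $N$ be an $S$-module with triality over a field.
\begin{enumerate}
\item[$(i)$] Suppose that $N$ is a direct sum of subspaces permuted by $S$. If a summand is not $\r$-invariant then some involution of $S$ fixes it pointwise.
\item[$(ii)$] Suppose that $N=N_1\otimes Y$, where $N_1$ contains a $\s$-fixed vector $v$ with $v,v\r,v\r^2$ linearly independent. Then $S$ acts trivially on $Y$.
\end{enumerate}
\end{lem}
\begin{proof} $(i)$ The stabilizer of the summand has order at most $2$. Apply (\ref{tri}) to a vector of the summand and project the result to that summand.

$(ii)$ Apply $(i)$ to the submodule $\bigoplus_i v\r^i\otimes Y$.
\end{proof}

\section{Extensions of simple groups}

\begin{thm}\label{grp} The nonassociative minimal extensions of finite simple groups are the loops $\PSL_2(q)\rd\FF_q^{\oplus2}$ for $q\ge4$ and $A_5\rd\FF_p(\sqrt5)^{\oplus2}$ for primes $p\ne2,5$.
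\end{thm}
\begin{proof} In (\ref{gv}), the operators $[h^{-1},g^{-1}]$ are restrictions to $V$ of inner mappings of the form $L_xL_yL_{yx}^{-1}$, where $L_x$ is left multiplication. For the listed loops, they generate $H$, which is irreducible on $V$ over the prime field. So these loops are nonassociative minimal extensions.

Conversely, let $E$ be such an extension of $M$. If $M$ is cyclic then a preimage of its generator and a nonidentity element of $U$ generate $E$ by Lemma \ref{red}. This is impossible, so $M$ is nonabelian. Preimages of two generators of $M$ generate a group, which is a proper subloop. By Lemma \ref{red}, $A=G\rd W$ with $G$ an $S$-subgroup. By Lemma \ref{top}, $E$ is a quotient of $\M(\wt M^3\rd W)$, and $\wt M^3$ acts nontrivially on $W$.

Let $W_1$ be an irreducible summand of the semisimple module $W\otimes k$ for $\wt M^3S$. The projection to $W_1$ is injective on $W$. Consider the homogeneous components of $W_1$ for $\wt M^3$. Each has a type $X_1\#X_2\#X_3$, so a $\r$-invariant component is $S$-invariant.

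Suppose that there are several components. By Lemma \ref{orb}$(i)$, $W_1=Y\oplus Y\r\oplus Y\r^2$ for a component $Y$ on which $\s$ acts trivially. Then $Y$ is centralized by the normal closure of $\s$ in $\wt M^3\la\s\ra$, which contains $\wt M\times\wt M\times1$. Hence $\wt M^3\rd W_1$ is the wreathlike group $(\wt M\rd Y)^3$. It follows that $E$ is a group, a contradiction.

Thus $W_1$ is homogeneous. By Clifford theory, $W_1\cong(X\#X\#X)\otimes Y$ for an irreducible $k\wt M$-module $X$ with basis $e_1,\ldots,e_n$, $n\ge2$, and an irreducible $S$-module $Y$. Lemma \ref{orb}$(ii)$ with $v=e_1\#e_1\#e_2$ shows that $Y$ is trivial. If $n\ge3$ then (\ref{tri}) does not annihilate $e_1\#e_2\#e_3$, as in \cite[Lemma 11]{gz_mult}. So $n=2$, and the image $H$ of $\wt M$ in $\SL(X)$ is in Dickson's list.

Write $X=V\otimes_Fk$, where $F$ is the field generated by the traces of $H$. The Galois conjugates of $V$, and hence those of $V\#V\#V$, are pairwise nonisomorphic. So $V\#V\#V$ is irreducible over $\FF_p$. It shares the constituent $W_1$ with $W$ over $k$, and is therefore isomorphic to $W$. The loop $\M(\wt M^3\rd W)$ now consists of pairs $(g,u)\in\wt M\times V$ with multiplication (\ref{gv}). Both $E$ and $\ov H\rd V$ are its quotients by $Z(\wt M)\times0$.
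\end{proof}

\section{Cayley algebras over local rings}

Let $q=p^n$. Denote by $R_q$ the Galois ring of characteristic $p^2$ with residue field $\FF_q$, that is, the ring of Witt vectors of length two. In particular, $R_p=\ZZ/p^2\ZZ$. Let $R$ be $R_q$ or $\FF_q[\varepsilon]$ with $\varepsilon^2=0$, and put $\pi=p$ or $\pi=\varepsilon$, respectively.

Since $Q(x+\pi y)=Q(x)+\pi B(x,y)$, reduction modulo $\pi$ maps $M(R)$ onto $M(q)$. The kernel $U$ consists of the classes of the elements $1+\pi u$ with $u\in1^\perp\subset\OO(\FF_q)$. It is the additive group $1^\perp\cong\FF_q^{\oplus7}$ if $q$ is odd, and $1^\perp/\la1\ra\cong\FF_q^{\oplus6}$ if $q$ is even.

For $R=\FF_q[\varepsilon]$, the product of two elements of the form $m(1+\varepsilon u)$ is given by the formula of \cite[Theorem 15]{gz_mult}. Thus $M(\FF_q[\varepsilon])$ is the loop $M(q)\rd U$ of that paper. For odd $p$, the preimage of $M(2)$ in $M(\FF_p[\varepsilon])$ is the loop $M(2)\rd\FF_p^{\oplus7}$.

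\begin{lem}\label{ex} The loops $M(R)$ and $M(2)\rd\FF_p^{\oplus7}$ are nontrivial minimal extensions with noncentral kernel. If $q>2$ then $M(R_q)$ does not split over $U$.
\end{lem}
\begin{proof} The multiplications by elements of $\SL(\OO(R))$ generate a group of linear maps whose reduction modulo $\pi$ is $\Omega_8^+(q)$. If the reduction of such a map fixes $1$, then the map itself fixes $1$ after multiplication by a suitable $L_{1+\pi u}$. So the inner mappings of $M(R)$ induce on $U$ the stabilizer of $1$ in $\Omega_8^+(q)$. This is $\Omega_7(q)$ or $\mathrm{Sp}_6(q)$, and it is irreducible on $U$ over $\FF_p$. For $M(2)\rd\FF_p^{\oplus7}$, we obtain in the same way the rotation subgroup of $\Wy(E_7)$, which is irreducible too. This proves the first claim.

Suppose that $M(R_q)\to M(q)$ has a homomorphic section. Let $C$ be the set of the $q^3$ upper unitriangular Zorn matrices over $\FF_q$. For $x\in C$, represent the image of $\pm x$ under the section by an element $\hat x\in\SL(\OO(R_q))$ that reduces to $x$. For distinct $x,y\in C$, we have $B(x,y)=2$. So $xy^{-1}$ is a nonscalar element of norm $1$ and trace $2$, and it has order $p$. Hence $z=\hat x\hat y^{-1}$ has scalar $p$th power, while $1$ and $z$ are linearly independent over $R_q$.

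Put $t=B(\hat x,\hat y)\in2+pR_q$. From $z^2=tz-1$ we get $z^j=f_j(t)z-f_{j-1}(t)$, where $f_0=0$, $f_1=1$, and $f_{j+1}=tf_j-f_{j-1}$. By induction, $f_j(2)=j$ and $f_j'(2)=(j^3-j)/6$. Therefore
$$
0=f_p(t)=p+(t-2)\frac{p^3-p}{6}.
$$
This is impossible for $p\ge5$, and gives $t=2-p$ for $p=2,3$.

Put $d_x=\hat x-\hat 1$ for $x\in C\setminus\{1\}$. Then $B(d_x,d_y)=p(1+\delta_{xy})$. The submodule $N$ of $R_q^{\oplus8}$ spanned by the $d_x$ can be generated by $8$ elements, because $R_q$ is a quotient of a discrete valuation ring. So $B/p$ is an $\FF_q$-bilinear form of rank at most $8$ on $N/pN$. But the matrix $(1+\delta_{xy})$ has rank at least $q^3-2$. Hence $q=2$.
\end{proof}

\section{Modules for the triality group of a Paige loop}\label{mod}

From now on, $G=\PO(q)$. We use the standard facts on Chevalley groups in \cite{ste}. Let $\Phi$ be the root system of type $D_4$ with simple roots $\a_0,\ldots,\a_3$, where $\a_0$ is the central node and $\s$ interchanges $\a_1$ and $\a_2$. Let $\theta$ be the highest root, and let $X_\a=\{x_\a(t)\}$ be the root subgroups.

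Suppose that either $q$ is a power of $p$ and $F=\FF_q$, or $q=2$, $p$ is odd and $F=\FF_p$. In the second case, $G$ is an $S$-subgroup of $\PO(p)$ by Lemmas \ref{basic}$(iii)$ and \ref{top}. In both cases, $GS$ acts on the Lie algebra $\fg$ over $F$ of the adjoint group of type $D_4$. This algebra has a basis consisting of root vectors $e_\a$ and the fundamental coweights $\varpi_0,\ldots,\varpi_3$. The group $S$ permutes this basis with orbits of length $1$ and $3$.

The {\em adjoint module} $\fw$ is the subalgebra generated by the $e_\a$. Put $V=\OO(F)$. If $p$ is odd then $\fw=\fg\cong\Lambda^2V$ as a $G\la\s\ra$-module. If $p=2$ then $\fw$ has dimension $26$ and $G$ acts trivially on $\fg/\fw$. In this case, $\fw$ is the kernel of $B:\Lambda^2V\to F$ modulo the invariant bivector, which has rank $8$. In the defining characteristic, $\fw$ is the irreducible module of highest weight $\theta$. It is irreducible over $\FF_p$ as well, since its Galois conjugates are pairwise nonisomorphic.

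\begin{thm}\label{irr} Let $W$ be an irreducible $\FF_p[GS]$-module that is annihilated by $(\ref{tri})$ and on which $G$ acts nontrivially. Then $p\mid q$ or $q=2$, and $W\cong\fw$.
\end{thm}
\begin{proof} We consider three cases.

{\em Case 1: $p\mid q$.} Let $W_1$ be an irreducible summand of $W\otimes k$. No involution of $S$ acts trivially on a homogeneous $G$-component of $W_1$, since otherwise $G$ would do so too. By Lemma \ref{orb}$(i)$, every component is $\r$-invariant. Write weights as $(\mu_0;\mu_1,\mu_2,\mu_3)$ in the basis of fundamental weights. By Steinberg's theorem, a component is a multiple of the irreducible module $L(\lambda)$ of the algebraic group, where $0\ne\lambda=(b;a,a,a)$ and $0\le a,b<q$. The group $S$ acts on $L(\lambda)$, fixing a highest weight vector and permuting the weight spaces. Thus $W_1\cong L(\lambda)\otimes Y$ for an irreducible $S$-module $Y$. By Lemma \ref{orb}$(i)$, every weight $\mu$ of $L(\lambda)$ has two equal coordinates among $\mu_1,\mu_2,\mu_3$.

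The reflections in $\a_1,\a_0,\a_2$, applied in this order, send $(d;c,c,c)$ to $(c;d,-d-2c,d+2c)$. So every weight $(d;c,c,c)$ of $L(\lambda)$ satisfies
\begin{equation}\label{wt}
c(c+d)(2c+d)=0.
\end{equation}
For $\lambda$ itself, this gives $a=0$. Let $p^i$ be the largest power of $p$ that divides $b$. Since $\binom{b}{p^i}$ is prime to $p$, the weight $\lambda-p^i\a_0=(b-2p^i;p^i,p^i,p^i)$ occurs in $L(\lambda)$. Now (\ref{wt}) gives $b=p^i$, that is, $\lambda=p^i\theta$. Lemma \ref{orb}$(ii)$ with $v=e_{\a_3}$ shows that $Y$ is trivial. So $W_1$ is a constituent of $\fw\otimes_{\FF_p}k$, and $W\cong\fw$.

{\em Case 2: $p\nmid q$ and $q\ge3$.} Put $\b_i=\a_0+\a_i$ for $i=1,2,3$. The $S$-subgroup $K=X_\theta X_{\b_1}X_{\b_2}X_{\b_3}$ is abelian, and some character $\lambda$ of $K$ that occurs in $W\otimes k$ is nontrivial on $X_\theta$. Conjugation by $x_{\theta-\b_i}(s)$ sends $x_{\b_i}(t)$ to $x_{\b_i}(t)x_\theta(\pm st)$ and centralizes the other three factors of $K$. Hence all characters of $K$ that agree with $\lambda$ on $X_\theta$ occur. Since $q\ge3$, one of them induces three distinct characters of $\FF_q$ on the $X_{\b_i}$. Its stabilizer in $S$ is trivial, contrary to Lemma \ref{orb}$(i)$.

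{\em Case 3: $q=2$ and $p$ is odd.} Regard $W$ as a module for $\Wy(E_8)$ on which $-1$ acts trivially. Here roots are those of $\Lambda$, and $V=\Lambda/p\Lambda$. A {\em frame} is a set of eight pairwise orthogonal roots $a_1,\ldots,a_8$. Any three pairwise orthogonal roots lie in a frame. The roots other than $\pm a_j$ are the vectors $(\pm a_j\pm a_l\pm a_m\pm a_n)/2$, where $\{j,l,m,n\}$ is a block of a Steiner system $S(3,4,8)$. The group $\Wy(E_8)$ is transitive on ordered pairs $(x,y)$ of orthogonal roots. The stabilizer of such a pair is the group $\Wy(D_6)$ generated by the reflections in the roots orthogonal to $x$ and $y$. Let $W_{xy}$ be the space of vectors of $W$ negated by both $r_x$ and $r_y$.

Take a root $i\perp1$ and let $m\in\M(G)$ be the image of $r_ir_1$. Then $\la m,m^\r\ra$ is a four-group whose involutions are permuted by $S$. By Lemma \ref{orb}$(i)$, $\s$ acts trivially on the space of vectors fixed by $m$ and negated by $m^\r$. Since $W_{1i}$ is fixed by $m$ and negated by $\s$, it is fixed by $m^\r$. By Lemma \ref{basic}$(i)$, $m^\r$ is the image of the left multiplication $J$ by $i$. Note that $1J=i$ and $J^2=-1$.

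The map $J$ acts on the system $D_6$ orthogonal to $1$ and $i$ as a signed permutation that moves all six coordinates. So the normal subgroup $[\Wy(D_6),J]$ of $\Wy(D_6)=2^5{:}S_6$ covers $A_6$, and hence it contains the rotation subgroup $2^5{:}A_6$. This subgroup therefore acts trivially on $W_{1i}$. We conclude that all reflections in roots orthogonal to $x$ and $y$ induce the same map on $W_{xy}$.

Suppose that $w\in W$ is negated by the reflections in three roots of a frame. By what we have just proved, $w$ is negated by the reflections in all roots of the frame. Every root is orthogonal to at least four of these, so $w$ is negated by all reflections. Then $w$ is fixed by $G$, and $w=0$. Thus
\begin{equation}\label{three}
W(1-r_x)(1-r_y)(1-r_z)=0\quad\text{for pairwise orthogonal roots }x,y,z.
\end{equation}
In particular, $\Wy(D_6)$ centralizes $W_{1i}$. Also $W_{1i}\ne0$. Indeed, the product of the reflections in a frame is $-1$, so each of their common eigenvectors is negated by an even number of them, and they do not all act trivially.

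Choose $0\ne w(1,i)\in W_{1i}$ and define $w(x,y)$ for all orthogonal pairs by equivariance. This function is odd in each argument. Applying $J$ to $w(1,i)$, we see that $w(y,x)=-w(x,y)$.

We claim that $w(x,\cdot)$ is additive on the root system $E_7$ orthogonal to $x$. Every subsystem $A_2$ of $E_7$ lies in a subsystem $A_3=\{\epsilon_j-\epsilon_l\}$. Put $v_{jl}=w(x,\epsilon_j-\epsilon_l)$ and $d_{jlm}=v_{jl}+v_{lm}+v_{mj}$. The function $d$ is alternating. Applying (\ref{three}) to $v_{23}$ and the roots $x$, $\epsilon_1-\epsilon_2$, $\epsilon_3-\epsilon_4$ gives $v_{23}-v_{13}-v_{24}+v_{14}=0$. This says that $d_{123}=d_{124}$, and the same holds for every permutation of the indices. Hence
$$
d_{123}=d_{124}=d_{241}=d_{243}=d_{324}=d_{321}=-d_{123},
$$
and $d=0$, as claimed. So $w(x,\cdot)$ extends to a linear map on $x^\perp\subset\Lambda\otimes\ZZ[1/2]$.

The vectors $u(x,y)=(w(x,y),x\wedge y)\in W\oplus\Lambda^2V$ are also skew-symmetric and linear in $y$. Let $N$ be their span, and let $N_0$ be the span of the $28$ vectors $u(a_j,a_l)$ with $j<l$. We show that $N=N_0$, writing $\equiv$ for congruence modulo $N_0$. Clearly $u(x,a_j)=-u(a_j,x)\equiv0$ if $x\perp a_j$.

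Let $a,b$ be orthogonal elements of $\{\pm a_1,\ldots,\pm a_8\}$. Take roots $x=(a+b+\cdots)/2$ and $y=(a-b+\cdots)/2$ supported on two different blocks, among the three blocks that contain the pair in question. Then $x\perp y$ and
$$
u(x,a-b)\equiv2u(x,y)=-2u(y,x)\equiv-u(y,a+b).
$$
Any two choices of $x$ admit a common $y$. So the class $\nu(a,b)$ of $u(x,a-b)$ does not depend on $x$, and $\nu(a,-b)=-\nu(a,b)=\nu(b,a)$. Any three frame roots lie in a block, so linearity gives $\nu(a,b)+\nu(b,c)+\nu(c,a)=0$. Replacing $c$ with $-c$ and adding, we get $\nu=0$. The space $x^\perp$ is spanned by frame roots and differences such as $a-b$. Hence $N=N_0$.

Thus $\dim N\le28$, while $N$ projects onto $\Lambda^2V$. So $N$ is the graph of a nonzero $G$-homomorphism $\fw\to W$. The $G$-module $\fw$ is absolutely irreducible, since the even products of the $r_{a_j}$ act on the $28$ lines $\la a_j\wedge a_l\ra$ by distinct characters and $G$ contains elements permuting these lines transitively. Therefore $W\cong\fw\otimes\Hom_G(\fw,W)$. By Lemma \ref{orb}$(ii)$, $W\cong\fw$.
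\end{proof}

In the rest of the paper, $W=\fw$ unless stated otherwise. The equivalence classes of $S$-equivariant extensions $1\to W\to A\to G\to1$ that induce the given action of $GS$ form an $F$-space under the Baer sum. Let $\E$ be the set of classes for which $A$ has triality. It is nonempty by Lemmas \ref{red}, \ref{top}, \ref{ex} and Theorem \ref{irr}. Triality is inherited by direct products, $S$-subgroups and $S$-quotients, so $\E$ is a subspace. Our goal is to bound its dimension.

\section{Lifting root subgroups}

In this section, $q\ge4$ and $A$ is an arbitrary extension of $G$ by $W$. Let $T$ be the subgroup of $G$ generated by the images of the coroots $\a^\vee:F^\times\to G$. It has order prime to $p$, so it lifts to $A$, uniquely up to conjugation by $W$. We fix a lift and call it $T$ again. Using the torus in this way is standard, cf.\ \cite{cps}.

Write $W=W_0\oplus\bigoplus_\a W_\a$ with $W_\a=Fe_\a$, and put $h_\a=[e_\a,e_{-\a}]$. Let $\Psi$ be the set of all roots in some subspace, and let $T_\Psi\le T$ be the intersection of their kernels. Then
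\begin{equation}\label{cen}
C_W(T_\Psi)=W_\Psi,\qquad\text{where}\quad W_\Psi=W_0\oplus\bigoplus_{\a\in\Psi}W_\a.
\end{equation}
Indeed, we may assume that $\Psi$ is spanned by simple roots. A root outside $\Psi$ takes the value $\pm1$ or $\pm2$ on one of the elements $\varpi_0,2\varpi_1,2\varpi_2,2\varpi_3$ of the coroot lattice that vanishes on $\Psi$, and $q-1>2$.

We also note that $(\a,\b):T\to F^\times\times F^\times$ is surjective whenever $\a,\b$ span a subsystem $A_2$. It suffices to check this for $\a_0,\a_1$, using $\a_0^\vee$ and $\a_2^\vee$. The $\FF_pT$-module $X_\a\cong W_\a$ is irreducible, and its $T$-endomorphisms are the scalars of $F$. Its dual is $W_{-\a}$. The two are isomorphic only if $-1$ is congruent to a power of $p$ modulo $q-1$, that is, only if $q=4$.

\begin{lem}\label{root} For every root $\a$, there is a unique $T$-invariant subgroup $Y_\a$ of $A$ that has image $X_\a$ in $G$ and satisfies $Y_\a\cap W=W_\a$.
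\end{lem}
\begin{proof} Let $\Psi=\{\pm\a\}$ and let $P$ be the centralizer of $T_\Psi$ in the preimage of $X_\a$. By coprime action and (\ref{cen}), $P$ is an extension of $X_\a$ by $W_\Psi$, and it contains every subgroup with the stated properties.

The group $\ov P=P/(W_0+W_\a)$ is a central extension of $X_\a$ by $W_{-\a}$. We show that it is elementary abelian. If $q$ is odd then an element of $T$ inverts both $X_\a$ and $W_{-\a}$, which forces the commutator map to vanish. The $p$th power map is then a $T$-homomorphism $X_\a\to W_{-\a}$, and so it is zero. If $q$ is even and $t\ne0$ then the fixed space of $x_\a(t)$ in $W_\Psi$ is $Fh_\a+W_\a$. This is because $h_\a\ne0$, $\dim W_0=2$, and $\a$ is nonzero on $W_0$. Hence
\begin{equation}\label{sq}
y^2\in Fh_\a+W_\a\quad\text{for all }y\in P\qquad(q\text{ even}),
\end{equation}
and $\ov P$ has exponent $2$.

By Maschke's theorem, $W_{-\a}$ has a $T$-invariant complement $P_1/(W_0+W_\a)$ in $\ov P$. The group $P_1/W_\a$ is a central extension of $X_\a$ by the trivial $T$-module $W_0$. It has a $T$-invariant complement to $W_0$ if and only if it is elementary abelian, and the complement is then unique. So we must show that $P_1/W_\a$ is elementary abelian for exactly one choice of $P_1$.

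If $q\ge5$ then $P_1$ is unique. The commutator map of $P_1/W_\a$ vanishes because $X_\a$ is not self-dual. The $p$th power map vanishes because $\Hom_T(X_\a,W_0)=0$.

If $q=4$ then there are four choices of $P_1$. They are obtained from one of them by multiplying the preimages of $x_\a(t)$ by $ct^2e_{-\a}$, where $c\in F$. By (\ref{sq}) and $T$-invariance, all elements of $P_1/W_\a$ outside $W_0$ have the same square $dh_\a$, where $d\in F$. The above modification replaces $d$ with $d+ct^3=d+c$. So exactly one choice has exponent $2$.
\end{proof}

\begin{lem}\label{com} Let $\b\ne\pm\a$. Then $[Y_\a,Y_\b]=Y_{\a+\b}$, where $Y_{\a+\b}=1$ if $\a+\b\notin\Phi$. In particular, every $Y_\a$ is abelian.
\end{lem}
\begin{proof} Put $N=Y_{\a+\b}$ and $H=\la Y_\a,Y_\b,N\ra$, and let $W_{\a+\b}=0$ if $\a+\b\notin\Phi$. We run the following argument first for the pairs with $\a+\b\notin\Phi$. For the remaining pairs, we then know that $N$ commutes with $Y_\a$ and $Y_\b$. So we may assume that $N$ is normal in $H$.

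Let $\Psi$ be the set of roots in the span of $\a$ and $\b$. By (\ref{cen}), $H\cap W\le W_\Psi$. The images of $W_\a$ and $W_\b$ are central in $H/N$. Hence the commutator in $H/N$ of preimages of $x_\a(s)$ and $x_\b(t)$ is an element $c(s,t)\in W_\Psi/W_{\a+\b}$ that depends only on $s$ and $t$.

Suppose that $c\ne0$. Order $\Psi\cup\{0\}$ by a generic linear function that is positive on $\a$ and $\b$. Let $\g\ne\a+\b$ be the least weight for which the component $c_\g$ is not identically zero. Then $c_\g:X_\a\times X_\b\to W_\g$ is biadditive and $T$-equivariant.

If $\a\perp\b$ then $\g\in\{0,\pm\a,\pm\b\}$. One of the two coroots, say $\a^\vee$, acts trivially on $W_\g$. Then $c_\g((a^2-1)s,t)=0$ for all $a\in F^\times$, a contradiction.

Otherwise, $\g=i\a+j\b$ with $i,j\in\{0,\pm1\}$, and $c_\g(s,t)=s^it^jc_\g(1,1)$ for $st\ne0$. Additivity excludes the exponent $0$, and allows the exponent $-1$ only if $q=4$. So $q=4$ and $\g$ is $\pm(\a-\b)$ or $-(\a+\b)$. In each case, there is $\delta\in\{\a,\b\}$ such that $\g+\delta$ is a root different from $\a+\b$. The squares of the elements of $Y_\a$ and $Y_\b$ are central in $H/N$. Therefore $c(1,1)$ is fixed by $x_\delta(1)$. But the coefficient of $e_{\g+\delta}$ in $c(1,1)(x_\delta(1)-1)$ is nonzero, a contradiction.

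Thus $[Y_\a,Y_\b]\le N$. Equality holds, since $[X_\a,X_\b]=X_{\a+\b}$ and $[W_\a,X_\b]=W_{\a+\b}$. Every root is a sum of two roots, and $Y_{\a+\b}$ commutes with $Y_\a$ and $Y_\b$. This gives the last claim.
\end{proof}

\begin{lem}\label{big} Let $q\ge4$. Then $\dim_FH^2(G,W)\le1$. The map that sends $\zeta\in\fg$ to the cocycle $g\mapsto\zeta g-\zeta$ is an isomorphism $\fg\to Z^1(G,W)$.
\end{lem}
\begin{proof} The $p$th power map of $Y_\theta$ induces a $T$-homomorphism $x_\theta(t)\mapsto\kappa te_\theta$, where $\kappa\in F$. The uniqueness in Lemma \ref{root} shows that $\kappa$ is an $F$-linear function of the class of $A$ in $H^2(G,W)$. We must prove that $A$ splits if $\kappa=0$.

The group $N_A(T)$ covers $N_G(T)$, and so it permutes the $Y_\a$ transitively. Hence every $Y_\a$ is elementary abelian. By Maschke's theorem, $Y_\a$ is a two-dimensional $F$-space on which $T$ acts by the character $\a$. The commutator maps $Y_\a\times Y_\b\to Y_{\a+\b}$ are biadditive and $T$-equivariant, and therefore $F$-bilinear. They make $\bigoplus_{\a>0}Y_\a$ a Lie algebra over $F$, namely the graded Lie ring of the group $\prod_{\a>0}Y_\a$ filtered by height.

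Choose $y_i\in Y_{\a_i}\setminus W$ for $i=0,\ldots,3$, and let $L=\bigoplus_{\g>0}L_\g$ be the subalgebra they generate. Each $L_\g$ maps onto $X_\g$. We show by induction on height that $\dim L_\g=1$. If $\g$ is not simple then $L_\g$ is the sum of the lines $[L_{\g-\a_i},y_i]$, taken over those $i$ for which $\g-\a_i$ is a positive root. Let $i\ne j$ be two such indices, so that $(\g,\a_i)=(\g,\a_j)=1$. If $(\a_i,\a_j)=-1$ then $\g=\a_i+\a_j$, and the two lines coincide. Otherwise, $\delta=\g-\a_i-\a_j$ is a positive root and $[y_i,y_j]=0$. The lines are then $[[L_\delta,y_j],y_i]$ and $[[L_\delta,y_i],y_j]$, which coincide by the Jacobi identity.

It follows that $\prod_{\g>0}L_\g$ is a subgroup of $A$ that maps isomorphically onto a Sylow $p$-subgroup of $G$. By Gasch\"utz's theorem, $A$ splits.

The map $\fg\to Z^1(G,W)$ is injective, since $G$ has no nonzero fixed vectors in $\fg$. Let $f$ be a cocycle. Subtracting a coboundary, we may assume that $f(T)=0$. The complement defined by $f$ in $G\rd W$ then contains $T$. By Lemma \ref{root}, its root subgroups lie in the groups $X_\a W_\a$. Hence $f(x_{\a_i}(t))=c_ite_{\a_i}$ with $c_i\in F$. After subtracting the cocycle of a suitable combination of the $\varpi_i$, we find that $f$ vanishes on the groups $X_{\a_i}$. These generate a Sylow $p$-subgroup, so $f$ is a coboundary.
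\end{proof}

\section{Lifting reflections}

In this section, $q\le3$, so that $F=\FF_p$. If $q=3$, let $\Delta$ be the set of vectors of norm $1$ in $V$, and let $O$ be the group generated by their reflections. It is the kernel of the spinor norm on the isometry group of $V$. If $q=2$, let $\Delta$ be the set of roots of $\Lambda$, and let $O=\Wy(E_8)$ act on $V=\Lambda/p\Lambda$. In both cases, $O/\{\pm1\}=G\la\s\ra$. If $x,y\in\Delta$ and $y\ne\pm x$ then $x,y$ are linearly independent in $V$. The order $m_{xy}$ of $r_xr_y$ is then $2$ if $B(x,y)=0$, and $3$ if $B(x,y)=\pm1$. We have
\begin{equation}\label{wed}
(a\wedge b)(r_x-1)=x\wedge(B(b,x)a-B(a,x)b),
\end{equation}
and hence $[W,r_x]=x\wedge x^\perp$.

Let $A$ represent a class in $\E$, and let $\hat O$ be the pullback of $A\la\s\ra$ to $O$. A {\em lift} $\hat x$ of $x\in\Delta$ is an involution of $\hat O$ that maps to $r_x$ in $O$ and to a conjugate of $\s$ in $A\la\s\ra$. We regard a lift as labelled by the vector $x$. The conjugates of $\s$ are the elements $n\s$ with $n\in\M(A)$, and $\M(A)\cap W=[W,\s]$. So the lifts of $x$ form a single coset of $[W,r_x]$. For $u\in x^\perp$, write $\hat x+u$ for the lift $\hat x\cdot(x\wedge u)$.

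\begin{lem}\label{tau} Let $x,y\in\Delta$ with $y\ne\pm x$, and put $m=m_{xy}$.
\begin{enumerate}
\item[$(i)$] If $p=2$ and $m=3$ then $(\hat x\hat y)^3=1$.
\item[$(ii)$] In all other cases, $(\hat x\hat y)^m=(1-m)\,\tau(\hat x,\hat y)\,x\wedge y$, where $\tau(\hat x,\hat y)\in F$ is symmetric, is $\hat O$-invariant, and satisfies
$$
\tau(\hat x+u,\hat y+v)=\tau(\hat x,\hat y)+B(u,y)+B(x,v).
$$
\item[$(iii)$] Any linearly independent $x_1,\ldots,x_n\in\Delta$ have lifts that satisfy the Coxeter relations $(\hat x_i\hat x_j)^{m_{x_ix_j}}=1$.
\end{enumerate}
\end{lem}
\begin{proof} The element $(\hat x\hat y)^m$ is the product of $\hat x$ and another lift of $\pm x$. So it lies in $[W,r_x]$, and likewise in $[W,r_y]$. The intersection of these spaces is $F\,x\wedge y$, except in case $(i)$, where it is zero. For $p=2$, we use here that the invariant bivector is not a sum of two decomposable ones.

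Replacing $\hat x$ with $\hat x+u$ adds $-(x\wedge u)(1+g+\cdots+g^{m-1})$ to $(\hat x\hat y)^m$, where $g=r_xr_y$. Put $b=B(u,y)$. If $m=2$ then $xg=-x$ and $ug=u-by$. If $m=3$, we may assume that $B(x,y)=-1$, and then $xg=-x-y$, $yg=x$, and $ug=u-by$. In both cases, the added term is $(1-m)b\,x\wedge y$. Together with $(\hat y\hat x)^m=(\hat x\hat y)^{-m}$, this proves $(ii)$.

For $(iii)$, choose the lifts one after another. This is possible, because the values $B(u,x_i)$ for $i<j$ can be prescribed arbitrarily by a vector $u\in x_j^\perp$.
\end{proof}

\begin{lem}\label{small} There is a linear function $\kappa:\E\to F$, equal to zero if $q=2$, such that $W$ has a $\s$-invariant complement in $A$ whenever $\kappa(A)=0$.
\end{lem}
\begin{proof} It suffices to find a complement to $W$ in $\hat O$ that is generated by lifts. Indeed, the element of such a complement that lies over $-1$ is central in it. So its image in $A\la\s\ra$ is a $G$-fixed vector of $W$, and is trivial. We thus obtain a complement to $W$ in $A\la\s\ra$ that contains a conjugate of $\s$.

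For $q=2$, apply Lemma \ref{tau}$(iii)$ to the simple roots of $E_8$.

Let $q=3$. Put $\tau(\hat x,\hat y)=0$ for $y=\pm x$. The formula in Lemma \ref{tau}$(ii)$ remains true in this case. For $x,y,z\in\Delta$, define
$$
c(x,y,z)=\tau(\hat x^{\hat y},\hat z)-\tau(\hat x,\hat z)+\tau(\hat x,\hat y)B(y,z)+B(x,y)\tau(\hat y,\hat z),
$$
where $\hat x^{\hat y}$ is regarded as a lift of $xr_y$. By (\ref{wed}),
$$
(\hat x+u)^{\hat y+v}=\hat x^{\hat y}+\bigl(ur_y-B(x,v)y-B(x,y)v\bigr).
$$
Substituting this, we see that $c$ does not depend on the choice of lifts. So $c$ is $O$-invariant. It is additive under the Baer sum, and changing the sign of an argument changes at most the sign of $c$.

Suppose that $r_x,r_y,r_z$ are reflections of a subgroup generated by reflections in linearly independent vectors whose Coxeter graph is a disjoint union of paths. By Lemma \ref{tau}$(iii)$, we can take $\hat x,\hat y,\hat z$ to be images of reflections under a homomorphism from the corresponding Coxeter group to $\hat O$. In that group, a product of two reflections has order at most $3$. So all four values of $\tau$ vanish and $c(x,y,z)=0$.

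This applies to linearly dependent triples. Indeed, in the span of independent $x,y\in\Delta$, the only vectors of norm $1$ are $\pm x,\pm y,\pm xr_y$. It applies to independent triples with $B(x,y)B(y,z)B(z,x)=0$. It also applies when this product is $1$, since then $xr_y\perp z$.

Up to signs, there remain the independent triples with all three inner products equal to $-1$. By Witt's theorem, they form one orbit of the isometry group. The orthogonal complement of such a triple has a nondegenerate subspace of dimension $3$, and so contains a vector of norm $-1$. The reflection in this vector lies outside $O$. Hence these triples form one $O$-orbit. Let $\kappa$ be the value of $c$ on this orbit. If $\kappa=0$ then $c$ vanishes identically.

Next, $V$ has a basis $x_1,\ldots,x_8\in\Delta$ whose reflections generate $O$. To see this, write $V=\Pi\perp\la u,u'\ra\perp\la v,v'\ra$ with two hyperbolic pairs, where $\Pi$ is spanned by the simple roots $x_1,\ldots,x_4$ of a system $D_4$. Adjoin $x_1+u$, $x_1+u'$, $x_1+v$, $x_1+v'$. The product $r_{x_1}r_{x_1+u}$ is an Eichler transformation. Its conjugates under $\Wy(D_4)$ generate the unipotent radical of the stabilizer of $\la u\ra$ in $\Omega(\Pi\perp\la u,u'\ra)$. Together with the opposite radical, obtained from $u'$, they generate this group. Repeating the argument with $v,v'$ gives $\Omega(V)$, and hence $O$.

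Assume that $\kappa=0$. Choose lifts with $\tau(\hat x_i,\hat x_j)=0$ for all $i,j$, and let $H\le\hat O$ be the group they generate. Let $\Sigma$ be the set of lifts $\hat z$ with $\tau(\hat z,\hat x_i)=0$ for all $i$. It contains the $\hat x_i$. By Lemma \ref{tau}$(ii)$, it contains at most one lift of each vector. The equalities $c(z,x_j,x_i)=0$ show that $\Sigma$ is invariant under $H$. So $H\cap W$ centralizes every $\hat x_i$, and it therefore consists of $O$-fixed vectors. Thus $H$ is the required complement.
\end{proof}

\begin{lem}\label{h1} If $q\le3$ and $p=3$ then $H^1(G,W)=0$.
\end{lem}
\begin{proof} The rotation subgroup of $O$ maps onto $G$. By Shapiro's lemma and inflation, it suffices to show that $H^1(O,W)=H^1(O,W\otimes\det)=0$. Let $a_1,\ldots,a_8\in\Delta$ be pairwise orthogonal. Their reflections generate a $2$-group, and we may consider only cocycles $f$ that vanish on it.

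Let $f$ take values in $W$, and take $A=G\rd W$. Since $p$ is odd, every involution of $\hat O=O\rd W$ over $r_x$ is a lift of $x$. The function $\tau$ vanishes on pairs of lifts that lie in one complement. The complements defined by $0$ and $f$ contain the same lifts of the $a_i$. By Lemma \ref{tau}$(ii)$, their lifts of any other $x\ne\pm a_i$ differ by a vector orthogonal to all $a_i$. Hence $f=0$.

Let $f$ take values in $W\otimes\det$. If $x\perp a_i$ then $f(r_x)$, as a vector of $\Lambda^2V$, is negated by $r_{a_i}$. So $f(r_x)=0$ if $x$ is orthogonal to at least three of the $a_i$. For $q=2$, this covers all $x\in\Delta$. For $q=3$, a vector of $\Delta$ has $1$, $4$ or $7$ nonzero coordinates. A vector of the last kind equals $xr_y$, where $x$ and $y$ have four nonzero coordinates each and share one of them. Again $f=0$.
\end{proof}

\section{The classification of minimal extensions}

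\begin{lem}\label{dim} We have $\dim_F\E\le1$. If $q=2$ then $\E=0$.
\end{lem}
\begin{proof} By Lemmas \ref{big} and \ref{small}, it suffices to prove the following. Let $A$ represent a class in $\E$. Suppose that $W$ has a complement $K$ in $A$, and that $K$ is $\s$-invariant if $q\le3$. Then $W$ has an $S$-invariant complement.

The group $Z=Z^1(G,W)$ acts simply transitively on the complements, compatibly with the action of $AS$. So the obstruction to the existence of an $S$-invariant complement is a class in $H^1(S,Z)$. This group is zero if $p\ge5$. If $p=3$ then $Z\cong\fg$ by Lemmas \ref{big} and \ref{h1}. As an $S$-module, $\fg$ is a sum of trivial modules and modules induced from the trivial module of $\la\s\ra$. So $H^1(S,Z)=0$ again.

Let $p=2$. Restriction from $S$ to its Sylow subgroup $\la\s\ra$ is injective on cohomology, so we need only a $\s$-invariant complement. We may therefore assume that $q\ge4$ and $Z=\fg$. Write $K^\s=K+\zeta$, where $\zeta\in\fg$ is fixed by $\s$. Changing $K$ changes $\zeta$ by an arbitrary element of $[\fg,\s]$. So we may assume that $\zeta$ is a combination of the $\s$-fixed basis vectors. These are $\varpi_0$, $\varpi_3$, and the $e_\b$ for $\b$ in a subsystem $\Psi$ of type $A_3$ that contains $\a_0$ and $\a_3$.

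We now use triality to show that $C_A(\s)$ covers $C_G(\s)$. If $a\in A$ maps into $C_G(\s)$ then $a^{-1}a^\s\in\M(A)\cap W=\M(W)$. So $a^{-1}a^\s=w^{-1}w^\s$ for some $w\in W$, and $aw^{-1}\in C_A(\s)$.

Let $a\in C_A(\s)$ and $K^a=K+\eta$. Comparing $K^{\s a}$ with $K^{a\s}$ gives $\zeta(a-1)=\eta(\s-1)$. Hence, for every $\g\in\Psi$, the vector $\zeta(x_\g(1)-1)$ has zero coefficients at all $\s$-fixed basis vectors. Given $\b\in\Psi$, choose $\g\in\Psi$ with $\b+\g\in\Psi$. The coefficient at $e_{\b+\g}$ shows that $e_\b$ does not occur in $\zeta$. So $\zeta\in\la\varpi_0,\varpi_3\ra$, and the choices $\g=\a_0,\a_3$ give $\zeta=0$.
\end{proof}

\begin{thm}\label{main} Up to isomorphism, the nontrivial minimal extensions with abelian kernel of the finite simple Moufang loops are precisely the following pairwise nonisomorphic loops.
\begin{enumerate}
\item[$(i)$] $\PSL_2(q)\rd\FF_q^{\oplus2}$ for $q\ge4$, and $A_5\rd\FF_p(\sqrt5)^{\oplus2}$ for primes $p\ne2,5$.
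\item[$(ii)$] $M(q)\rd\FF_q^{\oplus7}$ for odd $q$, $M(q)\rd\FF_q^{\oplus6}$ for even $q$, and $M(2)\rd\FF_p^{\oplus7}$ for odd primes $p$.
\item[$(iii)$] The double covers $\SL(\OO(\FF_q))$ for odd $q$, and the loop of the $240$ units of $\Lambda$.
\item[$(iv)$] The loops $M(R_q)$ for $q>2$. These are nonsplit extensions of $M(q)$ with kernel $\FF_q^{\oplus7}$ for odd $q$ and $\FF_q^{\oplus6}$ for even $q$.
\end{enumerate}
\end{thm}
\begin{proof} The listed loops are nontrivial minimal extensions by Theorem \ref{grp}, Lemma \ref{ex}, and, for $(iii)$, by \cite[Section 9]{gz_mult}. In a nontrivial minimal extension of a simple loop, $U$ is the only proper nontrivial normal subloop, since any other one would be a direct complement to $U$. So an isomorphism preserves $M$, $|U|$, and the property of being split. These invariants distinguish the listed loops.

Let $E$ be a nontrivial minimal extension of a finite simple Moufang loop $M$. If $M$ is a group, Theorem \ref{grp} applies. Otherwise $M=M(q)$. Take $A$ and $W$ as in Lemma \ref{red}. By Lemma \ref{top}, $G=A/W=\PO(q)$.

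Suppose that $G$ acts trivially on $W$. If $A'\cap W=1$ then $A=A'\times W$ and $E=M\times U$, which is excluded. Hence $A$ is a perfect central extension of $G$, and $W$ is a nontrivial $S$-quotient of the Schur multiplier. It follows that $q$ is odd or $q=2$, and that $A$ is the universal cover of $G$. The action of $S$ lifts to this cover uniquely. So this case gives at most one loop for each such $q$. Its kernel is central, whereas a central kernel has prime order and cannot arise in the case treated below. Hence it is the loop in $(iii)$.

Suppose that $G$ acts nontrivially on $W$. By Theorem \ref{irr}, $W\cong\fw$, and $p\mid q$ unless $q=2$. In particular, $U=[\fw,\s]$ has dimension $6$ or $7$ over $F$. The group $A$ represents a class in $\E$. Classes that differ by a nonzero scalar factor have $S$-isomorphic groups, and hence isomorphic loops. By Lemma \ref{dim}, this case gives at most two loops for each $q>2$, and at most one for each prime $p$ if $q=2$. The loops in $(ii)$ and $(iv)$ have noncentral kernel, so they belong to this case, and they attain these bounds. Hence $E$ is one of them.
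\end{proof}

{\em Remark 1.\/} Items $(i)$--$(iii)$ form the list in \cite[Conjecture 1]{gz_mult}. The smallest counterexample to the conjecture is therefore $M(\ZZ/9\ZZ)$, of order $1080\cdot3^7$. For $q=2$, the theorem gives $M(\ZZ/4\ZZ)\cong M(2)\rd\FF_2^{\oplus6}$. A complement is provided by the units of $\Lambda$.

{\em Remark 2.\/} By Lemma \ref{ex}, $\E\ne0$ for $q>2$, and the proof of Lemma \ref{dim} shows that $\E$ embeds in $H^2(G,\fw)$ for $q\ge4$. Hence $\dim_{\FF_q}H^2(\PO(q),\fw)=1$ for every $q\ge4$, including the powers of $2$ and $3$.

\end{document}
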